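\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\scal}{\operatorname{scal}}

\title{Real Floer Homotopy Types of Graph Manifolds and $\bar\mu$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real Seiberg--Witten Floer homotopy type of a graph manifold with an involution which preserves each Seifert piece, commutes with its circle action, and acts trivially on the first real cohomology. It is a sphere for every real spin$^c$ structure, and for a spin structure its dimension is minus the Neumann--Siebenmann invariant. This strengthens a theorem of Fukumoto and Taniguchi from local equivalence to stable homotopy equivalence, extends it from Seifert manifolds of genus zero to graph manifolds, and confirms their expectation that the real $w$--invariant equals $-\bar\mu/2$. The proof constructs an invariant metric with no irreducible real monopoles. It also applies to infinitely many hyperbolic $3$--manifolds.
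\end{abstract}

\maketitle

\section{Introduction}

Manolescu's Seiberg--Witten Floer homotopy type \cite{Ma03} is a sphere for a rational homology $3$--sphere of positive scalar curvature, since the Weitzenb\"ock formula excludes irreducible solutions. Seifert $3$--manifolds usually do carry irreducible solutions. These were described by Mrowka--Ozsv\'ath--Yu \cite{MOY97}, and the Floer homotopy types of almost rational plumbed manifolds were computed by Dai--Sasahira--Stoffregen \cite{DSS23}. In another direction, Fukumoto and Furuta \cite{FF00} used the Dirac index of a spin $4$--orbifold $X$ to define the \emph{$w$--invariant} $w(X)$. For particular orbifolds bounded by Seifert or plumbed manifolds, it recovers the \emph{Neumann--Siebenmann invariant} $\bar\mu$ of \cite{Ne80}; see \cite{FFU01,Sa02,Ue05}.

Konno, Miyazawa and Taniguchi \cite{KMT21,KMT24} defined a real version $SWF_R(Y,\s,\tau)$ of the Floer homotopy type. Here $(Y,\s)$ is a spin $3$--manifold and $\tau$ is an \emph{odd} involution, that is, one whose lifts to $\s$ have order four. In the generality of \cite{Mi23,MPT25}, the involution may be free, and the only homological hypothesis is
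\begin{equation}\label{b1}
\tau^*=\mathrm{id}\quad\text{on }H^1(Y;\R).
\end{equation}
The result is a $\Z_4$--equivariant stable homotopy type. For a general real spin$^c$ structure one obtains a $\Z_2$--equivariant one. Let $\C_+$ be the weight one representation of $\Z_4$, and let $\R_-$ be the sign representation of $\Z_2$. For $r\in\Q$, we write $S^{r\C_+}$ and $S^{2r\R_-}$ for the corresponding formal suspensions of $S^0$. Both have real Fr{\o}yshov invariant $\delta_R=r$.\footnote{The object $S^{r\C_+}$ is the triple $(S^0,0,-r)$. It is written $(\C_+^{-r})^+$ in \cite{FT26}.}

Recently, Fukumoto and Taniguchi \cite[Theorem 1.1]{FT26} treated Seifert manifolds over an oriented base of genus zero, with an odd involution which commutes with the circle action and satisfies \eqref{b1}. They proved that $SWF_R(Y,\s,\tau)$ is \emph{locally} equivalent to $S^{w_R\C_+}$, where $w_R=\frac12w(X)$ for an orbifold $X$ of the type constructed in \cite{FFU01}. In positive genus their argument requires $\s$ to extend over $X$. They expect that $w_R=-\frac12\bar\mu$ in general.

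In this paper, we determine the stable homotopy type itself, for the following larger class.

\begin{defn}\label{def:graph}
Let $\tau$ be a non-trivial orientation-preserving involution of a closed connected oriented $3$--manifold $Y$. We call $(Y,\tau)$ an \emph{equivariant graph manifold} if $Y$ can be cut along a $\tau$--invariant union $\mathcal T$ of disjoint tori so that each connected piece is mapped to itself by $\tau$ and has a fixed-point-free circle action commuting with $\tau$.
\end{defn}

The tori need not be incompressible. The case $\mathcal T=\emptyset$ is that of Seifert manifolds over oriented bases of any genus. The decomposition presents $Y$ as the boundary of a plumbing along a graph $\Gamma$, which may have cycles and vertices of positive genus. We put
\[
\bar\mu(\Gamma,\s)=\tfrac18\bigl(\sigma(\Gamma)-\nu\cdot\nu\bigr),
\]
where $\nu$ is the Wu class of $\s$; see Section~\ref{sec:plumbing}. For a rational homology sphere, this is the usual invariant $\bar\mu(Y,\s)$.

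\begin{thm}\label{thm:main}
Let $(Y,\tau)$ be an equivariant graph manifold satisfying \eqref{b1}, with an associated plumbing graph $\Gamma$. For every spin structure $\s$ for which $\tau$ is odd, there is a $\Z_4$--equivariant stable homotopy equivalence
\[
SWF_R(Y,\s,\tau)\simeq S^{-\frac12\bar\mu(\Gamma,\s)\,\C_+}.
\]
\end{thm}

This gives the numerical invariants of \cite{KMT21,KMT24} and the equality expected in \cite{FT26}.

\begin{cor}\label{cor:w}
In the situation of Theorem~\ref{thm:main}, the invariants $\delta_R$, $\underline\delta_R$, $\overline\delta_R$ and $\kappa_R$ of $(Y,\s,\tau)$ are all equal to $-\frac12\bar\mu(\Gamma,\s)$. In particular, $w_R(Y,\s,\tau)=-\frac12\bar\mu(\Gamma,\s)$ for every triple covered by \cite[Theorem 1.1]{FT26}.
\end{cor}

We deduce Theorem~\ref{thm:main} from a result which is restricted neither to graph manifolds nor to spin structures. A \emph{fibered region} of $(Y,\tau)$ is a non-empty compact codimension zero submanifold $M\subset Y$ with a free circle action in which $-1$ acts as $\tau$. Let $L$ be the closed manifold obtained from $Y\setminus\operatorname{int}M$ by Dehn filling along the orbits in $\partial M$. Attaching the disk bundle of $M$ to $Y\times[0,1]$ gives a cobordism $C$ from $L$ to $Y$. The involution and all real spin$^c$ structures extend over $C$ by Lemma~\ref{lem:C}.

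\begin{thm}\label{thm:general}
Let $(Y,\tau)$ satisfy \eqref{b1}, and let $M$ be a fibered region such that $L$ has a $\tau$--invariant metric $g_L$ of positive scalar curvature. Then $Y$ has a $\tau$--invariant metric for which the real Seiberg--Witten equations have no irreducible solution in any real spin$^c$ structure $\ft$. Moreover,
\[
SWF_R(Y,\ft,\tau)\simeq S^{2r\R_-},
\qquad
r=-\tfrac12\,n(L,\ft_L,g_L)-\tfrac1{16}\,\sigma(C).
\]
Here $n$ is Manolescu's correction term, and $\ft_L$ is the restriction to $L$ of an extension of $\ft$ over $C$. If $\ft$ comes from a spin structure for which $\tau$ is odd, then the $\Z_4$--equivariant homotopy type is $S^{r\C_+}$.
\end{thm}

For an equivariant graph manifold, Proposition~\ref{prop:graph} constructs an explicit $M$ for which the components $L_i$ of $L$ bound linear plumbings $\Gamma_i$.

\begin{cor}\label{cor:spinc}
Let $(Y,\tau)$ be an equivariant graph manifold satisfying \eqref{b1}. For every real spin$^c$ structure $\ft$, we have $SWF_R(Y,\ft,\tau)\simeq S^{2r\R_-}$ with
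\[
r=\delta_R(Y,\ft,\tau)=\frac12\sum_i\delta(L_i,\ft_{L_i})-\frac1{16}\Bigl(\sigma(\Gamma)-\sum_i\sigma(\Gamma_i)\Bigr).
\]
Here $\delta$ is the monopole Fr{\o}yshov invariant if $L_i$ is a lens space, and $\delta=0$ if $L_i=S^1\times S^2$.
\end{cor}

For a knot $K\subset S^3$, let $SWF_R^{(k)}(K)$ be the real Floer homotopy type of the branched cover $\Sigma_{2^k}(K)$ with its spin structure and its deck transformation of order two \cite{KPT25}.

\begin{thm}\label{thm:knots}
Let $K$ be obtained from the unknot by taking successively the $(p_1,q_1),\dots,(p_m,q_m)$--cables, where $p_i\geq2$ is the longitudinal winding number. If $2^k$ does not divide $p_2\cdots p_m$, then
\[
SWF_R^{(k)}(K)\simeq S^{-\frac12\bar\mu(\Sigma_{2^k}(K))\,\C_+}.
\]
This holds for all $k\geq1$ if $K$ is a torus knot, and for all large $k$ if $K$ is any algebraic knot. For a torus knot, the stable homotopy type $SWF_R^{(k)}(K)$ is eventually periodic in $k$.
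\end{thm}

Finally, Theorem~\ref{thm:general} gives hyperbolic examples.

\begin{thm}\label{thm:hyp}
Let $Y$ be any Dehn filling of the double cover of the exterior of a two-bridge knot $K$, and let $\tau$ be the extension of the deck transformation. Then \eqref{b1} holds, and $SWF_R(Y,\ft,\tau)$ is a sphere for every real spin$^c$ structure $\ft$. If $K$ is hyperbolic, so are all but finitely many of these fillings.
\end{thm}

\begin{rem}
Besides \cite{FT26}, the closest results are the following. Families of Brieskorn manifolds were treated in \cite{KMT21,KMT24,KPT24,KPT25}, using \cite{MOY97} or lattice spectra. In particular, $\delta_R=-\frac12\bar\mu$ was known for double branched covers of torus knots. For $k=1$, the satellite formula of \cite{MPT25} reduces Theorem~\ref{thm:knots} to the case of torus knots.

After \cite{FT26} appeared, Jo \cite{Jo26} computed $\delta_R$ and the mod $2$ cohomology of $SWF_R$, in every real spin$^c$ structure, for a class of involutions with fixed points on boundaries of negative definite almost rational plumbings. Our results determine the equivariant homotopy type. They allow any number of nodes, indefinite plumbings, $b_1(Y)>0$, and free involutions. On the other hand, the involutions of \cite{Jo26} may exchange non-linear branches of the graph, which Definition~\ref{def:graph} does not allow.
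\end{rem}

The main observation behind the proof is that the holonomy of a real connection around a loop rotated by $\tau$ does not depend on the connection. Short loops of this kind therefore contribute to the Weitzenb\"ock formula in the same way as positive scalar curvature. This lets us carry out the bending construction of Gromov and Lawson \cite{GL80} in codimension two. For the untwisted Dirac operator, the effect of short circles with the bounding spin structure is known from Ammann--B\"ar \cite{AB98}, and surgery in codimension two from Ammann--Dahl--Humbert \cite{ADH09}. Cutting along invariant tori was first used in the real theory in \cite{MPT25}, and the idea of pairing singular fibers to produce lens spaces comes from \cite{FFU01,FT26}.

\section{Preliminaries}

Manifolds are smooth and oriented, and involutions are non-trivial and preserve orientations. The manifold $Y$ is always closed and connected. We write $H^*(X)^-$ for the $(-1)$--eigenspace of the involution on $H^*(X;\R)$. By Poincar\'e duality, \eqref{b1} is equivalent to $H^*(Y)^-=0$. We count $S^3$ as a lens space.

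\subsection{Real structures on circle bundles}

Fix an invariant metric on a $3$-- or $4$--manifold with an involution $\tau$. A \emph{real spin$^c$ structure} is a spin$^c$ structure, with spinor bundle $\mathbb S$ and Clifford multiplication $\rho$, together with an antiunitary map $I\colon\mathbb S\to\mathbb S$ covering $\tau$ such that
\[
I^2=1,\qquad I\rho(v)=\rho(d\tau(v))I
\]
for all tangent vectors $v$. A spin$^c$ connection is \emph{real} if it commutes with $I$. A spin structure with an odd lift $\widetilde\tau$ gives the real spin$^c$ structure $I=j\widetilde\tau$, where $j$ is the quaternionic structure on spinors.

\begin{lem}\label{lem:circle}
Let $M$ be a compact connected $3$--manifold with a free circle action, and let $D$ be the associated disk bundle over $M/S^1$. Let $\tau$ be the action of $-1$ on $M$ and $D$.
\begin{enumerate}
\item A spin structure on $M$ extends over $D$ if and only if $\tau$ is odd. In this case each lift of $\tau$ extends to an odd lift over $D$.
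\item Every real spin$^c$ structure on $M$ comes from a spin structure with an odd lift. Hence it extends over $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The circle action lifts to a flow $F_t$ on the spin bundle, and $F_{2\pi}=\pm1$. The lifts of $\tau$ are $\pm F_\pi$, so $\tau$ is odd exactly when $F_{2\pi}=-1$. The obstruction to extending lies in $H^2(D,M;\Z_2)=\Z_2$ and is detected on one fiber disk. There are two spin structures near a fiber of $M$. The one which extends over the disk has $F_{2\pi}=-1$, as one sees at the center of the disk, and the other has $F_{2\pi}=1$. When the spin structure extends, so does $F_t$.

(2) Use an $S^1$--invariant metric. Consider the unitary flows on $\mathbb S$ which cover the circle action and respect $\rho$. Their generators form a non-empty affine space over $C^\infty(M;i\R)$, on which conjugation by $I$ is an affine involution. By averaging, we find such a flow $F_t$ commuting with $I$.

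The map $J=IF_\pi$ is antiunitary, covers the identity, and commutes with $\rho$. Such a map is the quaternionic structure of a spin structure inducing the given spin$^c$ structure, and $J^2=-1$. Since $F_\pi$ commutes with $J$, it is a lift of $\tau$ to this spin structure. Finally, $F_\pi^2=J^2=-1$ and $I=JF_\pi^{-1}$.
\end{proof}

\subsection{Notations of plumbings}\label{sec:plumbing}

We follow \cite{Ne81}, using only oriented bases. A \emph{plumbing graph} $\Gamma$ is a finite connected graph with signed edges and no edge from a vertex to itself. Each vertex $v$ carries a disk bundle of Euler number $e_v$ over a closed oriented surface $F_v$. Let $P_\Gamma$ be the plumbed $4$--manifold and $\sigma(\Gamma)$ its signature. We identify $v$ with $[F_v]$, so that the vertices form a basis of $H_2(P_\Gamma;\Z)$. A \emph{chain} is a non-empty linear plumbing graph of spheres. The boundary of its plumbing is a lens space or $S^1\times S^2$.

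The manifold $\partial P_\Gamma$ is a union of principal circle bundles $M_v\to B_v$, where $B_v$ is $F_v$ with one open disk removed for each edge at $v$. They meet along tori, on each of which the two fibers form a basis of the first homology. Conversely, such a decomposition of a $3$--manifold determines a plumbing graph. The number $e_v$ is the Euler number of $M_v$ relative to the boundary sections given by the neighboring fibers.

Let $\s$ be a spin structure on $\partial P_\Gamma$. Put $\epsilon_v=0$ if $\s|_{M_v}$ extends over the disk bundle of $M_v$, and $\epsilon_v=1$ otherwise. We define
\[
\nu:=\sum_v\epsilon_v\,v,\qquad
\bar\mu(\Gamma,\s):=\tfrac18\bigl(\sigma(\Gamma)-\nu\cdot\nu\bigr).
\]
The reduction of $\nu$ modulo $2$ is dual to the obstruction to extending $\s$ over $P_\Gamma$. For a tree of spheres this is therefore Neumann's definition \cite{Ne80}, and $\bar\mu$ is then unchanged by blowing up and down.

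Now let $(Y,\tau)$ be an equivariant graph manifold. We take the circle actions to be effective. From each piece, remove a collar of the boundary and tubular neighborhoods of the singular fibers, so that what remains is invariant under the circle and $\tau$. The remaining principal circle bundle gives a vertex, called a \emph{node}. The removed parts form solid tori and thickened tori. By the usual continued fraction procedure, each of these is divided along parallel tori into circle bundles over annuli and disks, and gives a chain. Any plumbing graph obtained in this way is said to be \emph{associated} with $(Y,\tau)$. No two nodes are adjacent. If $\mathcal T=\emptyset$, then $\Gamma$ is star-shaped.

\subsection{Classification of involutions}

The following extends \cite[Lemma 2.3]{FT26} to the pieces of a graph manifold. We keep the names of the three types used there.

\begin{lem}\label{lem:types}
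Let $(Y,\tau)$ be an equivariant graph manifold satisfying \eqref{b1}. Then $\tau$ preserves every torus of $\mathcal T$ and each of its sides. Let $N$ be a piece, let $\widehat B$ be the surface $N/S^1$ with its boundary capped off by disks, and let $\overline\tau$ be the induced map of $\widehat B$. Then one of the following holds.
\begin{itemize}
\item \emph{Type A.} $\widehat B$ is a sphere and $\overline\tau$ is a rotation by $\pi$. Each capping disk contains a fixed point.
\item \emph{Type B.} $\widehat B=N/S^1$ is a torus and $\overline\tau$ is free.
\item \emph{Type C.} $\tau|_N$ is the action of $-1\in S^1$.
\end{itemize}
\end{lem}

\begin{proof}
The involution acts on the dual graph of the decomposition and fixes every vertex. The first homology of this graph is an equivariant quotient of $H_1(Y;\R)$, so $\tau$ acts trivially on it. For an oriented edge $e$, the difference $e-\tau e$ is an anti-invariant cycle, and hence is zero. This proves the first assertion. In particular, each capping disk is invariant and contains a fixed point.

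Suppose $\overline\tau$ is the identity. On the union of the regular fibers, $\tau$ is multiplication by a function with values in $\{\pm1\}$. This union is connected and $\tau\neq\mathrm{id}$, so $N$ has type C.

Suppose $\overline\tau$ is not the identity. A class in $H^1(\widehat B)^-$ is represented by an anti-invariant closed $1$--form vanishing near the cone points and the capping disks. Pull it back to $N$ and extend it by zero to $Y$. The resulting form is exact by \eqref{b1}. Since loops in $N/S^1$ lift to loops in $N$, the original class has zero periods. Thus $H^1(\widehat B)^-=0$, and $\widehat B/\overline\tau$ has the same genus $g$ as $\widehat B$. By the Riemann--Hurwitz formula, $\overline\tau$ has $2-2g$ fixed points. The cases $g=0$ and $g=1$ are types A and B.
\end{proof}

\section{Construction of real cobordisms}

Let $M$ be a fibered region of $(Y,\tau)$. Put $B=M/S^1$ and $E=Y\setminus\operatorname{int}M$, and let $D\to B$ be the disk bundle of $M$. We define
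\[
L:=E\cup_{\partial M}D|_{\partial B},
\qquad
C:=(Y\times[0,1])\cup_{M\times\{0\}}D,
\]
oriented so that $\partial C=Y\sqcup-L$. Viewed from the other end, $C$ is obtained from $L\times[0,1]$ by attaching $D$ along $D|_{\partial B}$. We extend $\tau$ over $D$ as multiplication by $-1$. The cores of the solid tori $D|_{\partial B}\subset L$ are then fixed pointwise. Every component of $L$ contains such a core, and so is $\tau$--invariant. If $M=Y$, then $L$ is empty.

\begin{lem}\label{lem:C}
Assume \eqref{b1}. Then $H^*(C)^-=0$ and $H^*(L)^-=0$. Every real spin$^c$ structure on $Y$ extends over $C$, and so does every spin structure with an odd lift.
\end{lem}

\begin{proof}
Excision and the Thom isomorphism give $H^*(C,Y;\R)\cong H^{*-2}(B;\R)$, on which $\tau$ acts trivially. Hence $H^*(C)^-\cong H^*(Y)^-=0$. By duality $H^*(C,\partial C)^-=0$, and therefore $H^*(\partial C)^-=0$. The extensions are given by Lemma~\ref{lem:circle}, applied to each component of $M$.
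\end{proof}

\begin{prop}\label{prop:graph}
Let $(Y,\tau)$ be an equivariant graph manifold satisfying \eqref{b1}, with an associated plumbing graph $\Gamma$. There are a fibered region $M$ and chains $\Gamma_i$ such that the components of $L$ are $L_i=\partial P_{\Gamma_i}$ and
\begin{equation}\label{eq:sig}
\sigma(C)=\sigma(\Gamma)-\sum_i\sigma(\Gamma_i).
\end{equation}
If $\tau$ is odd for a spin structure $\s$, and $\s_i$ is the restriction to $L_i$ of its extension over $C$, then
\begin{equation}\label{eq:mubar}
\bar\mu(\Gamma,\s)=\sum_i\bar\mu(\Gamma_i,\s_i)+\tfrac18\sigma(C).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: cutting the bases.}
Let $v$ be the node of a piece $N$ of type A or B. The surface $\widehat B/\overline\tau$, with its branch points removed, is an annulus or a torus. In the interior of $B_v/\overline\tau$, choose at least two disjoint circles which are parallel in this annulus or torus and have connected preimages. We choose them so that the image of each non-fixed cone point lies alone in an annulus between two consecutive circles. We call their preimages in $B_v$ \emph{latitudes}. They cut $N/S^1$ into parts of three kinds:
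\begin{itemize}
\item[(a)] annuli bounded by two latitudes and containing exactly two cone points, which $\overline\tau$ exchanges;
\item[(b)] annuli without cone points;
\item[(c)] disks with at most one cone point.
\end{itemize}

\textbf{Step 2: changing the graph.}
Let $U$ be the part of $M_v$ over a thin invariant annulus around a latitude. The quotient $U/\tau$ is a principal circle bundle over an annulus, and hence is trivial. Thus $U=S^1\times S^1\times[0,1]$, where the circle acts on the second factor and $\tau(z_1,z_2,t)=(-z_1,z_2,t)$. We give $U$ the circle action on the \emph{first} factor instead. In this action $-1$ acts as $\tau$. Regarding $U$ as a new vertex $x$, we obtain another plumbing graph for $Y$. This is the inverse of the $0$--chain absorption or of the oriented handle absorption of \cite{Ne81}.

We claim that $\sigma$ and $\nu\cdot\nu$ do not change. The two boundary sections of $U$ are parallel, so $x\cdot x=0$. We keep the orientations of the old fibers. The two edges at $x$ then have opposite signs. If the latitude separates $B_v$, the vertex $v$ is replaced by $v_1$ and $v_2$, where
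\[
e_{v_1}+e_{v_2}=e_v,\qquad v_1\cdot v_2=0,\qquad x\cdot v_1=-x\cdot v_2=\pm1.
\]
In this case put $v'=v_1+v_2$. If the latitude does not separate, $v$ is replaced by a single vertex $v'$ with $e_{v'}=e_v$ and $x\cdot v'=0$. In both cases, $v\mapsto v'$ identifies the old lattice with $x^\perp/\Z x$. Hence the signature is unchanged. Lemma~\ref{lem:circle} gives $\epsilon_x=0$, and the vertices replacing $v$ have the same $\epsilon$ as $v$. So the new Wu class lies in $x^\perp$ and projects to the old one. This proves the claim.

Performing this operation at every latitude in turn, we obtain a graph $\Gamma'$ with $\sigma(\Gamma')=\sigma(\Gamma)$ and $\bar\mu(\Gamma',\s)=\bar\mu(\Gamma,\s)$.

\textbf{Step 3: the fibered region.}
Let $V_0$ consist of the new vertices $x$ and the nodes of type C. This set is non-empty, and no two of its vertices are adjacent. Therefore $M:=\bigsqcup_{v\in V_0}M_v$ is a fibered region.

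Let $\Gamma_i$ be the components of the graph obtained from $\Gamma'$ by deleting $V_0$. All their vertices have genus zero. A vertex coming from a part of kind (a) is adjacent only to $V_0$ and to the chains of its two singular fibers, so its component is a chain. Every other vertex outside $V_0$ has valency at most two in $\Gamma'$. Such vertices cannot form a cycle, because $\Gamma'$ is connected and $V_0\neq\emptyset$. Hence every $\Gamma_i$ is a chain.

By the definition of plumbing, $P_{\Gamma'}$ is obtained from $\bigsqcup_iP_{\Gamma_i}$ by attaching $D$ along $D|_{\partial B}$. Consequently,
\[
L=\bigsqcup_i\partial P_{\Gamma_i},\qquad
P_{\Gamma'}\cong C\cup_L\bigsqcup_iP_{\Gamma_i},
\]
and Novikov additivity gives \eqref{eq:sig}. The numbers $\epsilon_v$ vanish on $V_0$. On $\Gamma_i$ they agree with those defined by $\s_i$, since $\s_i=\s$ on $E\cap L_i$. The Wu class of $\Gamma'$ is therefore the orthogonal sum of the Wu classes of the $\Gamma_i$. This proves \eqref{eq:mubar}.
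\end{proof}

\section{An invariant metric on $Y$}

\begin{defn}
A $\tau$--invariant metric on a closed $3$--manifold is \emph{$\tau$--positive} if
\[
\int\Bigl(|\nabla_A\phi|^2+\frac{\scal}{4}|\phi|^2\Bigr)>0
\]
for every real spin$^c$ structure, every real connection $A$, and every spinor $\phi\neq0$.
\end{defn}

This condition does not depend on the orientation. It holds for invariant metrics of positive scalar curvature. The next lemma is the source of further examples.

\begin{lem}\label{lem:holonomy}
Let $\gamma\colon\R/\ell\Z\to Y$ be a unit speed loop with $\gamma(t+\ell/2)=\tau\gamma(t)$. Let $R\in SO(T_{\gamma(0)}Y)$ be parallel transport along $\gamma|_{[0,\ell/2]}$ followed by $d\tau$, and let $\alpha\in[0,\pi]$ be its angle of rotation. Then the holonomy of any real connection $A$ around $\gamma$ has eigenvalues $e^{\pm i(\pi-\alpha)}$. Consequently, every spinor $\phi$ satisfies
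\[
\int_\gamma|\nabla_A\phi|^2\geq\Bigl(\frac{\pi-\alpha}{\ell}\Bigr)^2\int_\gamma|\phi|^2.
\]
\end{lem}

\begin{proof}
Put $p=\gamma(0)$, and let $P$ be the parallel transport of $A$ along the first half of $\gamma$. Since $A$ is real, the transport along the second half is $IPI^{-1}$. As $I^{-1}=I$, the holonomy is $(IP)^2$.

The map $IP\colon\mathbb S_p\to\mathbb S_p$ is antiunitary and satisfies $IP\rho(v)=\rho(Rv)IP$. Choose $\widetilde R\in SU(\mathbb S_p)$ with $\widetilde R\rho(v)=\rho(Rv)\widetilde R$. Then $J=\widetilde R^{-1}IP$ is antiunitary and commutes with $\rho(T_pY)=\mathfrak{su}(\mathbb S_p)$. By Schur's lemma it is a unit multiple of the standard quaternionic structure of $\mathbb S_p\cong\C^2$. Thus $J^2=-1$, and $J$ commutes with $\widetilde R$. We obtain
\[
(IP)^2=-\widetilde R^{\,2},
\]
whose eigenvalues are $-e^{\pm i\alpha}$. The self-adjoint operator $i\nabla_{A,\dot\gamma}$ on $\gamma^*\mathbb S$ therefore has spectrum $(\pm(\pi-\alpha)+2\pi\Z)/\ell$. The inequality follows.
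\end{proof}

We now come to the main construction.

\begin{thm}\label{thm:metric}
Let $M$ be a fibered region of $(Y,\tau)$. If $L$ has a $\tau$--invariant metric of positive scalar curvature, then $Y$ has a $\tau$--positive metric.
\end{thm}

\begin{proof}
Let $g$ be the given metric on $L$, and let $\kappa$ be the core of a component of $D|_{\partial B}$. We carry out Steps 1 and 2 near each such $\kappa$.

\textbf{Step 1: a standard form near $\kappa$.}
This step is an instance of local flexibility; compare \cite{BH22}. As a component of the fixed set, $\kappa$ is a closed geodesic. Take Fermi coordinates with respect to a parallel normal frame. Let $z$ be the arc length on $\kappa$, and let $(r,\theta)$ be polar coordinates in the normal directions. Then $\tau$ is $\theta\mapsto\theta+\pi$. The normal holonomy changes $\theta$ by a constant, so
\[
g_0:=dr^2+\sin^2r\,d\theta^2+dz^2
\]
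is a well-defined invariant metric near $\kappa$, with scalar curvature $2$.

In Cartesian Fermi coordinates, both $g$ and $g_0$ agree with the Euclidean metric to first order along $\kappa$. Given $c>0$, let $\chi(r)\in[0,1]$ be a cut-off function which equals $1$ near $r=0$, vanishes for $r\geq c$, and satisfies $|r\chi'|+|r^2\chi''|\leq c$. A slowly varying function of $\log r$ has these properties. Put $g_\chi=(1-\chi)g+\chi g_0$. On $\{r\leq c\}$, this metric is $O(c)$--close to the Euclidean metric in $C^1$, and
\[
\partial^2g_\chi=(1-\chi)\partial^2g+\chi\,\partial^2g_0+O(c).
\]
Since scalar curvature is affine in the second derivatives,
\[
\scal(g_\chi)=(1-\chi)\scal(g)+2\chi+O(c).
\]
This is positive for small $c$. We may thus assume that $g=g_0$ near $\kappa$.

\textbf{Step 2: opening $\kappa$ into a flat end.}
Define $x<0$ by $\sin r=\operatorname{sech}x$. A punctured neighborhood of $\kappa$ is then $T^2\times(-\infty,x_1]$ for some $x_1<0$, with the metric
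\begin{equation}\label{eq:warped}
e^{2u(x)}(dx^2+d\theta^2)+dz^2,\qquad u=u_0:=\log\operatorname{sech}x.
\end{equation}
The function $u_0'=-\tanh x$ is decreasing and takes values in $(0,1)$. Fix $\beta>0$ with $1-\beta>u_0'(x_1)$.

We replace $u_0$ by a smooth function $u$ on an interval $[x_0,x_1]$, with $u=u_0$ near $x_1$. Reading from left to right, we require that $u'$
\begin{itemize}
\item vanishes near $x_0$;
\item increases to $1-\beta$, slowly enough that $2u''<\beta^2$;
\item stays equal to $1-\beta$ on an interval of some length $a$;
\item is non-increasing from there on.
\end{itemize}
Then $0\leq u'\leq1-\beta$ and
\begin{equation}\label{eq:ode}
(1-u')^2-2u''>0\quad\text{on }[x_0,x_1].
\end{equation}
If we vary only $a$, the number $\varepsilon:=e^{u(x_0)}$ is a constant multiple of $e^{-(1-\beta)a}$. It can therefore be given any sufficiently small value, and we use the same value for all $\kappa$.

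Remove $\kappa$ and the region $x<x_0$. By the uniqueness of equivariant tubular neighborhoods, what remains of $L$ is equivariantly diffeomorphic to $E$, in such a way that rotation in $\theta$ corresponds to the circle action on $\partial M$. Here we reverse $\theta$ if necessary. Near $\partial E$, the metric is the product of an interval with $\varepsilon^2d\theta^2+dz^2$.

On $T^2\times[x_0,x_1]$, the metric \eqref{eq:warped} has $\scal=-2u''e^{-2u}$. The $\theta$--circles satisfy the hypothesis of Lemma~\ref{lem:holonomy} with $\ell=2\pi e^u$. The orthonormal frame $(e^{-u}\partial_x,e^{-u}\partial_\theta,\partial_z)$ is $\tau$--invariant. Relative to this frame, parallel transport along half of a $\theta$--circle is a rotation about $\partial_z$ through the angle $\pi u'$. Thus $\alpha=\pi u'$. Writing $V:=((\pi-\alpha)/\ell)^2$, we obtain from \eqref{eq:ode}
\begin{equation}\label{eq:neck}
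V+\frac{\scal}4=\frac{e^{-2u}}4\bigl((1-u')^2-2u''\bigr)>0.
\end{equation}

\textbf{Step 3: extension over $M$.}
The form $d\theta$ is a connection on $\partial M\to\partial B$, and $dz^2$ is a metric on $\partial B$. Neither depends on $\varepsilon$. Extend them to a connection form $\eta$ on $M$ and a metric $g_B$ on $B$, both of product form near the boundary. The metric
\[
g_B+\varepsilon^2\eta^2
\]
on $M$ joins smoothly with the metric on $E$, and we obtain a $\tau$--invariant metric on $Y$.

Write $d\eta=f\,\mathrm{vol}_B$. By O'Neill's formulas, $\scal=\scal(g_B)-\frac12\varepsilon^2f^2$ on $M$. The fibers are geodesics of length $\ell=2\pi\varepsilon$. Along a fiber, an $S^1$--invariant horizontal frame rotates relative to a parallel one at the rate $\frac12\varepsilon|f|$ per unit length. Hence $\alpha=\frac\pi2\varepsilon^2|f|$ for small $\varepsilon$, and
\begin{equation}\label{eq:M}
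V+\frac{\scal}4=\frac{(1-\frac12\varepsilon^2|f|)^2}{4\varepsilon^2}+\frac{\scal(g_B)}4-\frac{\varepsilon^2f^2}8.
\end{equation}
We fix $\varepsilon$ so small that this is positive on $M$.

Finally, put $V=0$ outside $M$ and the regions $T^2\times[x_0,x_1]$. The scalar curvature is positive there, so \eqref{eq:neck} and \eqref{eq:M} give $V+\scal/4>0$ on all of $Y$. On $M$ and on each $T^2\times[x_0,x_1]$, the loops used above are the orbits of a free isometric circle action. Integrating the inequality of Lemma~\ref{lem:holonomy} over the orbit spaces, we find
\[
\int_Y|\nabla_A\phi|^2\geq\int_YV|\phi|^2
\]
for every real connection $A$. Hence the metric is $\tau$--positive.
\end{proof}

\section{Real Seiberg--Witten theory}

\subsection{Real Floer homotopy type}

We recall the definition from \cite{KMT21,KMT24}, \cite[Section 2.2]{Mi23} and \cite{MPT25}. Let $(Y,\tau)$ satisfy \eqref{b1}, let $\ft$ be a real spin$^c$ structure, and let $g$ be an invariant metric. Since $H^2(Y)^-=0$, there is a real connection $A_0$ which is flat on the determinant line. In the spin case we take the spin connection. The real Coulomb slice is
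\[
\mathcal V=\{(a,\phi)\in i\Omega^1(Y)\oplus\Gamma(\mathbb S)\mid d^*a=0,\ \tau^*a=-a,\ I\phi=\phi\},
\]
completed in $L^2_k$ for a large $k$. It has an action of $G=\{\pm1\}$, and in the spin case of $G=\langle j\rangle\cong\Z_4$.

The gradient of the Chern--Simons--Dirac functional on $\mathcal V$ has the form $l+c$, where $l=(*d,D_{A_0})$ and $c$ consists of quadratic and cubic terms. Let $\mathcal V^\mu_\lambda$ be the sum of the eigenspaces of $l$ with eigenvalues in $(\lambda,\mu]$, and let $p_\lambda$ be the (smoothed) projection to $\mathcal V^\lambda_{-\lambda}$. For large $\lambda$, a ball of fixed large radius in $\mathcal V^\lambda_{-\lambda}$ is an isolating neighborhood for the flow of $-(l+p_\lambda c)$. Let $\mathcal I_\lambda$ be its $G$--equivariant Conley index. Then $SWF_R(Y,\ft,\tau)$ is the formal desuspension of $\mathcal I_\lambda$ by $\mathcal V^0_{-\lambda}$ and by $n\R_-$, or by $\frac n2\C_+$ when $G=\Z_4$. Here
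\[
n=n(Y,\ft,g)=\operatorname{ind}^{APS}_\C D_X^+-\frac{c_1(\ft_X)^2-\sigma(X)}8
\]
for any spin$^c$ filling $(X,\ft_X)$ of $(Y,\ft)$, with a connection extending $A_0$. If $D_{A_0}$ is invertible, then $n$ changes sign when the orientation is reversed. For a disconnected manifold, $n$ is the sum over the components.

The next proposition follows the argument for positive scalar curvature in \cite{Ma03}.

\begin{prop}\label{prop:sphere}
Suppose that $g$ is $\tau$--positive. Then $l$ is invertible on $\mathcal V$, the operator $D_{A_0}$ is invertible, and $0$ is the only critical point in $\mathcal V$. Moreover, $SWF_R(Y,\ft,\tau)\simeq S^{-n\R_-}$. When $G=\Z_4$, it is $S^{-\frac n2\C_+}$.
\end{prop}

\begin{proof}
If $(a,\phi)\in\mathcal V$ is a critical point, then $A=A_0+a$ is real, and the Weitzenb\"ock formula gives
\[
0=\int_Y\Bigl(|\nabla_A\phi|^2+\frac{\scal}4|\phi|^2+\frac12|\phi|^4\Bigr).
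\]
Hence $\phi=0$. Then $a$ is an anti-invariant harmonic form, so $a=0$. The same formula without the quartic term shows that $\ker D_{A_0}=0$. Together with $H^1(Y)^-=0$, this shows that $l$ is invertible.

A trajectory of finite type in $\mathcal V$ is asymptotic to critical points at both ends. Since the functional is monotone along it, it is the constant trajectory $0$. By the proof of \cite[Proposition 3]{Ma03}, any sequence of approximate trajectories in the isolating ball, with $\lambda\to\infty$, has a subsequence converging to a trajectory of finite type. Thus, for any $\varrho>0$, the maximal invariant set lies in the ball of radius $\varrho/2$ once $\lambda$ is large.

Use the norm $\|\xi\|=\|\,|l|^k\xi\|_{L^2}$, and let $b>0$ be the smallest absolute value of an eigenvalue of $l$. There is a constant $K$ with $\|c(\xi)\|\leq K\|\xi\|^2$ for $\|\xi\|\leq1$. Let $s\in[0,1]$, and let $\xi(t)$ be a complete trajectory of $-(l+sp_\lambda c)$ in the closed ball of radius $\varrho\leq1$. Variation of constants on the positive and negative eigenspaces gives
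\[
\sup_t\|\xi(t)\|\leq\frac{2K}b\,\sup_t\|\xi(t)\|^2.
\]
If $\varrho<b/(2K)$, this forces $\xi=0$. The ball of radius $\varrho$ is then isolating for all $s$. By continuation, $\mathcal I_\lambda$ is the Conley index $(\mathcal V^0_{-\lambda})^+$ of the linear flow. The assertion follows from the definition of $SWF_R$.
\end{proof}

\subsection{Real Bauer--Furuta invariants}

To find the dimension of the sphere, we use the real part of the relative Bauer--Furuta invariant of \cite{Ma03,Kha15}. It is constructed in \cite{KMT24}, and under the present homological hypotheses in \cite[Section 2.3]{Mi23} and \cite{MPT25}. We need only its existence, in the following special case.

\begin{thm}[\cite{KMT24,Mi23,MPT25}]\label{thm:BF}
Let $W$ be a compact connected $4$--manifold with an involution $\tau$ and a real spin$^c$ structure $\ft$. Suppose that $\tau$ preserves each boundary component $Y_i$, and that $H^*(W)^-=0$ and $H^*(\partial W)^-=0$. Then there is a $\Z_2$--equivariant stable map
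\[
S^{-\frac18\sigma(W)\,\R_-}\longrightarrow\bigwedge_iSWF_R(Y_i,\ft|_{Y_i},\tau)
\]
which is a homotopy equivalence on the fixed point sets.
\end{thm}

The usual term $c_1(\ft)^2$ is absent because the real first Chern class lies in $H^2(W)^-=0$.

\begin{cor}\label{cor:index}
If, in addition, each $Y_i$ has a $\tau$--positive metric $g_i$, then
\[
\sum_in(Y_i,\ft|_{Y_i},g_i)=\tfrac18\sigma(W).
\]
\end{cor}

\begin{proof}
Write $n$ for the left-hand side. By Proposition~\ref{prop:sphere}, the target of the map in Theorem~\ref{thm:BF} is $S^{-n\R_-}$. The Borsuk--Ulam theorem gives $-\frac18\sigma(W)\leq-n$. The boundary Dirac operators are invertible, so reversing the orientation of $W$ changes the sign of both sides. This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Theorem~\ref{thm:metric} gives a $\tau$--positive metric $g$ on $Y$. By Proposition~\ref{prop:sphere}, there are no irreducible real solutions, and $SWF_R(Y,\ft,\tau)$ is $S^{2r\R_-}$, or $S^{r\C_+}$ in the spin case, with $r=-\frac12n(Y,\ft,g)$. The metric $g_L$ is also $\tau$--positive. By Lemma~\ref{lem:C}, we may apply Corollary~\ref{cor:index} to $C$, and we obtain
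\[
n(Y,\ft,g)-n(L,\ft_L,g_L)=\tfrac18\sigma(C).
\]
This is the stated value of $r$.
\end{proof}

\subsection{Calculation for graph manifolds}

We call a metric \emph{standard} if it is locally isometric to the round $S^3$ or to $S^2\times\R$. Every smooth finite group action on a lens space or on $S^1\times S^2$ preserves a standard metric \cite{DL09}. We also need the following known values.

\begin{lem}\label{lem:chain}
Let $\Gamma$ be a chain, and let $g$ be a standard metric on $L=\partial P_\Gamma$. Then $n(L,\ft,g)=-\delta(L,\ft)$ for every torsion spin$^c$ structure $\ft$, with the convention of Corollary~\ref{cor:spinc}. For a spin structure $\s$, we have $n(L,\s,g)=\bar\mu(\Gamma,\s)$.
\end{lem}

\begin{proof}
For a lens space, $n=-\delta$ follows from positive scalar curvature \cite{Ma03}. Here $\delta$ is half of the Heegaard Floer correction term, and $\delta(L,\s)=-\bar\mu(L,\s)$ is proved in \cite{St08,Ue09}.

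If $L=S^1\times S^2$, then $(L,g)$ is the mapping torus of a rotation of the round $S^2$. It bounds the mapping torus of a rotationally symmetric $3$--ball of positive scalar curvature with product boundary. Flat connections extend over this filling, and its Dirac index and signature vanish. Hence $n=0$. In this case $\Gamma$ can be reduced to a single vertex of weight zero by blowing up and down, so $\bar\mu(\Gamma,\s)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:spinc}]
Take the fibered region of Proposition~\ref{prop:graph}. Each component $L_i$ of $L$ is $\tau$--invariant, and is a lens space or $S^1\times S^2$. Hence $L$ has an invariant standard metric, and Theorem~\ref{thm:general} applies. Corollary~\ref{cor:spinc} follows from Lemma~\ref{lem:chain} and \eqref{eq:sig}.

For a spin structure $\s$, use the spin extension over $C$ given by Lemma~\ref{lem:C}. Lemma~\ref{lem:chain} and \eqref{eq:mubar} give
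\[
r=-\frac12\sum_i\bar\mu(\Gamma_i,\s_i)-\frac1{16}\sigma(C)=-\frac12\bar\mu(\Gamma,\s).
\]
This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:w}]
Each of the four invariants takes the value $r$ on $S^{r\C_+}$. For the triples of \cite[Theorem 1.1]{FT26}, we also have $\delta_R=w_R$ by \cite[Corollary 1.3]{FT26}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} fails for involutions which reverse the fibers. Regard $\Sigma(2,3,7)$ as the double branched cover of the $(-2,3,7)$--pretzel knot. The reduced Euler characteristic of its real Floer homotopy type is $\pm3$ \cite{Mi23,KPT24}, so this homotopy type is not a sphere.
\end{rem}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $K_i$ be the knot obtained after $i$ cablings, so that $K=K_m$. Let $T_1,\dots,T_m$ be the boundaries of nested tubular neighborhoods of $K_1,\dots,K_m$. They cut $S^3$ into a torus knot exterior, cable spaces, and a neighborhood of $K$. We cut $\Sigma_{2^k}(K)$ along the preimages of these tori.

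The linking number with $K$ maps $H_1(T_i;\Z)$ onto $p_{i+1}\cdots p_m\Z$. By hypothesis, the image of this group in $\Z_{2^k}$ is non-zero, and hence contains the element of order two. Thus the deck involution $\tau$ preserves each component of the preimage of $T_i$, together with its two sides. It therefore preserves every piece.

The Seifert circle actions on the torus knot exterior and on the cable spaces lift to periodic flows which commute with the deck transformations. On the solid torus around the branch set, we use rotation along the core. Hence $(\Sigma_{2^k}(K),\tau)$ is an equivariant graph manifold. It is a $\Z_2$--homology sphere, so \eqref{b1} holds. The involution is odd because it fixes a circle. Theorem~\ref{thm:main} now gives the stated equivalence.

Torus knots are the case $m=1$, and every algebraic knot is an iterated torus knot. For a torus knot, the invariant $\delta_R$ of $SWF_R^{(k)}(K)$ is eventually periodic in $k$ by \cite[Theorem 1.6]{FT26}. We have just shown that it determines the stable homotopy type.
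\end{proof}

For example, $\Sigma_4(T(2,7))$ bounds the star-shaped plumbing with central weight $-2$ and legs $(-2)$, $(-2,-2,-3)$, $(-2,-2,-3)$. Here $\sigma=-8$ and $\nu\cdot\nu=-10$. Hence $SWF_R^{(2)}(T(2,7))\simeq S^{-\frac18\C_+}$, in agreement with the value of $\delta_R^{(2)}$ found in \cite[Section 5.5]{FT26}.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $E_K$ be the double cover of the exterior of $K$. The deck transformation acts on $\partial E_K$ as the half-turn along the lifted meridian. It therefore extends over any filling solid torus as a product of rotations of the two factors. Since $\Sigma_2(K)$ is a rational homology sphere, the Mayer--Vietoris sequence gives first $H^*(E_K)^-=0$ and then $H^*(Y)^-=0$.

Let $M$ be a collar of $\partial E_K$, fibered by the lifted meridians. This is a fibered region. One component of $L$ is the lens space $\Sigma_2(K)$, and the other is a union of two solid tori. Both have invariant standard metrics, so Theorem~\ref{thm:general} applies. The last assertion is Thurston's hyperbolic Dehn filling theorem for the one-cusped manifold $E_K$.
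\end{proof}

\end{document}
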